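\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Global convergence for ReLU networks on the circle]
{Global convergence of gradient flow for shallow ReLU networks on the circle,
at finite and infinite width}
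\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove global convergence for the nonlocal equation that describes the
training of both layers of an even ReLU network with nonnegative outer weights
and inputs in the plane. The initial loss need not be small, and the flow is
not assumed to have a limit. For targets with a positive, absolutely continuous
density, the loss tends to zero if and only if the initial measure has infinite
support, and it decays polynomially unless that measure is singular. A network
of $n$ neurons with distinct initial directions reaches a loss of order
$n^{-4}$, which is optimal. A target made of $k$ neurons is learnt exactly from
any $k+1$ distinct directions. The proofs use the pseudo-inverses of cumulative
distribution functions, and the fact that the activation is a Newtonian
potential on the circle. We close by proving global convergence, with a rate,
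for the Wasserstein gradient flow of the $\dot H^{-2}$ distance on the circle
to any target that is bounded below.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the large time behaviour of a finite nonnegative measure
$\mu=\mu_t$ on the circle $\T=\R/\pi\Z$ which evolves according to
\begin{equation}\label{eq:main}
\begin{cases}
\partial_t\mu=\partial_x(\mu\,\partial_x\phi)-\beta\,\phi\,\mu,\\
\phi=N\star(p\,r),\qquad r=N\star(\mu-\nu).
\end{cases}
\end{equation}
Here $N(x)=\frac12|\sin x|$ and $\beta>0$. The \emph{target} $\nu$ is a fixed
finite nonnegative measure, and the \emph{data density} $p$ is a positive
Lipschitz function on $\T$. We call $r$ the \emph{residual} and $\phi$ the
\emph{potential}. The first term of the equation moves mass down the potential,
while the second creates or removes mass. Both dissipate the \emph{loss}
\begin{equation}\label{eq:loss}
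\mF(\mu)=\frac12\int_\T p\,r^2\dd x,
\end{equation}
which vanishes only at $\mu=\nu$.

The model comes from the training of neural networks, cf.\ \cite{CB,MMN}.
Consider a random input $\xi=|\xi|(\cos x,\sin x)\in\R^2$ and the network
\[
g(\xi)=\frac1{2n}\sum_{i=1}^n a_i\,|w_i\cdot\xi|,\qquad
w_i=|w_i|(-\sin x_i,\cos x_i).
\]
Since $|s|=s_++(-s)_+$, this is a ReLU network whose neurons come in antipodal
pairs. We have $g=|\xi|\,(N\star\mu)(x)$ with
$\mu=\frac1n\sum_i m_i\delta_{x_i}$ and $m_i=a_i|w_i|$. Half the mean square
error against $|\xi|\,(N\star\nu)(x)$ equals \eqref{eq:loss}, where $p$ is the
density of the angle $x$ under the input law weighted by $|\xi|^2$. All centred
nondegenerate Gaussian inputs are allowed. The gradient flow of this error in
all the parameters $(a_i,w_i)$, accelerated by the factor $n$, preserves the
balance condition $a_i=|w_i|$. Under that condition it reads
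\begin{equation}\label{eq:particles}
\dot x_i=-\phi'(x_i),\qquad \dot m_i=-2\phi(x_i)\,m_i,\qquad i=1,\dots,n.
\end{equation}
Networks of finite width are therefore the atomic solutions of \eqref{eq:main}
with $\beta=2$. The remaining solutions describe infinite width.

Whether such flows drive the loss to zero is a basic open question in the mean
field theory of networks. The loss is not geodesically convex, and it has many
critical points besides its minimiser. Chizat and Bach \cite{CB} proved, for
suitably spread initial data, that \emph{if} the flow converges then its limit
is optimal. The ReLU version in \cite{Woj} and the recent extension \cite{PPP}
are conditional in the same sense. For regularised sparse problems, convergence
was proved in \cite{Chi} when transport is slow enough compared with the change
of weights.

The closest work to ours is by Chizat, Colombo, Colombo and Fern\'andez-Real
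\cite{CCCF}. They study even nonnegative measures on $\mathbb S^d$, and for
$d=1$ their model is \eqref{eq:main} with $p$ constant and $\beta=4$. For
smooth positive data and targets they prove polynomial convergence
\cite[Theorem 1.7]{CCCF}, provided that the initial loss is small. They obtain
a similar local result for the Wasserstein gradient flow of the $\dot H^{-s}$
distance on the torus with $s>1$, and suggest that smallness might be necessary
\cite[Theorem 1.4 and Remark 1.5]{CCCF}. For Wasserstein flows, global results
are available in the Coulomb case $s=1$ \cite{BV,CCCF,DSBHS} and for the
uniform target \cite{LR}. We refer to \cite{RSW} for the kernels $-|x|^q$, and
to \cite{LKS} for the landscape of the Gaussian kernel on the line.

At finite width, spurious local minima are known to occur \cite{SS}. Convergence
has been shown locally \cite{ZGJ}, and globally for a target consisting of one
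neuron \cite{XD}. In one dimension, error bounds for trained networks were
obtained in the kernel regime in \cite{GW}. Welper \cite{Wel} showed that
sufficiently resolved critical points achieve the optimal approximation order
where the target is convex or concave. That result is static, and it does not
say which critical points the flow reaches.

We settle the convergence question for \eqref{eq:main} for two classes of
targets. Call $\nu$ \emph{regular} if it has a positive, absolutely continuous
density. This class contains all the targets of \cite[Theorem 1.7]{CCCF} for
$d=1$. Our results are the following.
\begin{enumerate}
\item[(a)] For regular $\nu$, we have $\mF(\mu_t)\to0$ if and only if
$\supp\mu_0$ is infinite. Moreover $\mF(\mu_t)=O(t^{-2/9})$ whenever $\mu_0$ is
not singular with respect to the Lebesgue measure.
\item[(b)] For regular $\nu$, every solution of \eqref{eq:particles} with
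distinct initial angles has a limit loss of order $n^{-4}$, and no network of
width $n$ does better than this order. With independent uniform angles and unit
weights, the expected loss is at most $C(n^{-4}+t^{-2/9})$ for all $n$ and $t$.
\item[(c)] If $\nu$ has $k$ atoms and no other mass, then $\mF(\mu_t)\to0$ as
soon as $\supp\mu_0$ has $k+1$ points. This number is sharp.
\item[(d)] The Wasserstein gradient flow of $\frac12\|\mu-\nu\|_{\dot H^{-2}}^2$
on the circle converges, with energy $O(t^{-1/2})$, from every datum of finite
entropy to every target $\nu\ge\alpha\dd x$, $\alpha>0$.
\end{enumerate}
To our knowledge these are the first global results for these targets. They are
restricted to the circle and to nonnegative weights, and the rates in time are
slower than the local rates of \cite{CCCF}.

Our starting point is the work of Carrillo, Di Francesco, Esposito, Fagioli and
Schmidtchen \cite{CDEFS} on two species with Newtonian interactions on the line,
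which builds on \cite{BCDFP}. There each species is described by the
pseudo-inverse $X$ of its distribution function, so that atoms and densities
are treated together. In that variable the repulsive self-interaction is linear.
It widens every increment $X(z+\eps)-X(z)$ at a rate that does not depend on the
configuration. Further estimates are obtained by following auxiliary entropies
along the flow.

We carry this method over to \eqref{eq:main}. The kernel $N$ is the fundamental
solution of $\partial_x^2+1$ on $\T$, so $\phi$ is a Newtonian potential
iterated twice. The convexity used in \cite{CDEFS} is lost, but a lower bound on
the growth of increments survives. As long as the loss is not small and the
dissipation is small, each particle either gains weight or separates from its
close neighbours at an exponential rate. This cannot last, because the total
mass and the length of the circle are bounded. To make the argument precise we
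follow the integral of $\log(X(z+\eps)-X(z))$ along the flow.

The material is arranged as follows.
\begin{itemize}
\item Section \ref{sec:prelim} fixes the notation and introduces pseudo-inverses
on the circle, together with the entropy of their increments.
\item Section \ref{sec:existence} contains well-posedness and two estimates
along characteristics.
\item Section \ref{sec:steady} studies steady states and states of small
dissipation. It ends with the main estimate, Proposition \ref{prop:expansion}.
\item Section \ref{sec:asymptotics} deals with large times. Statements (a) and
(b) follow from Theorem \ref{thm:regular} and are collected in Corollary
\ref{cor:regular}, while (c) is Theorem \ref{thm:atomic}.
\item Section \ref{sec:wasserstein} proves (d), in Theorem \ref{thm:wasserstein}.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

We identify functions and measures on $\T$ with their $\pi$-periodic lifts to
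$\R$. A prime denotes $\partial_x$, and $\|\cdot\|$ is the supremum norm. For a
continuous function $f$ we write
\[
\langle f\rangle_{x,y}=\int_0^1f\big(x+s(y-x)\big)\dd s
\]
for its mean over $[x,y]$. Let $\mM$ be the set of finite nonnegative measures
on $\T$. The set $\mM_B=\{\mu\in\mM:\mu(\T)\le B\}$ is compact for weak
convergence.

Set $L=\partial_x^2+1$. Since $LN=\delta_0$ on $\T$, the residual and the
potential of $\mu\in\mM$ satisfy
\begin{equation}\label{eq:ode}
Lr=\mu-\nu,\qquad L\phi=p\,r .
\end{equation}
We shall also use the representation
\[
\phi(x)=\int_\T K(x,y)\dd(\mu-\nu)(y),\qquad
K(x,y)=\int_\T N(x-\zeta)N(\zeta-y)p(\zeta)\dd\zeta .
\]
The kernel $K$ is positive and symmetric. Both $K$ and $\partial_xK$ are
Lipschitz on $\T^2$, because $N$ is Lipschitz and $N'$ has bounded variation.
The \emph{dissipation} of $\mu$ is
\[
\mD=\mD(\mu)=\int_\T\big(\phi'^2+\beta\phi^2\big)\dd\mu .
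\]

Up to the end of Section \ref{sec:asymptotics}, the letters $c$ and $C$ denote
positive constants that depend only on $p,\nu,\beta$ and $B$, unless stated
otherwise. For $\mu\in\mM_B$, the functions $r$ and $\phi''=pr-\phi$ are bounded
by $C$ and are $C$-Lipschitz, and $r'$ has bounded variation. We also have
\begin{equation}\label{eq:basic}
\|\phi\|+\|\phi''\|\le C\|r\|,\qquad \mF(\mu)\le C\|r\|^2,\qquad \mD\le C.
\end{equation}
The maps $\mu\mapsto r\in C(\T)$ and $\mu\mapsto\phi\in C^2(\T)$ are weakly
continuous on $\mM_B$, hence so are $\mF$ and $\mD$. By compactness and
\eqref{eq:ode}, for sequences in $\mM_B$ the convergence $\mF(\mu_j)\to0$ is
equivalent to $\mu_j\rightharpoonup\nu$. It implies uniform convergence of the
residuals to zero.

Next we introduce the Lagrangian variable. For a probability measure $\sigma$ on
$\T$, the \emph{pseudo-inverse} of its distribution function is
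\[
X_\sigma(z)=\inf\{x\in[0,\pi):\sigma([0,x])>z\},\qquad z\in[0,1),
\]
extended to $\R$ by $X_\sigma(z+1)=X_\sigma(z)+\pi$. More generally, we call
any non-decreasing $X:\R\to\R$ with $X(z+1)=X(z)+\pi$ a pseudo-inverse of
$\sigma$ if it pushes the Lebesgue measure on $(0,1)$ forward to $\sigma$,
modulo $\pi$. For $\eps\in(0,1]$ the increment $h(z)=X(z+\eps)-X(z)$ is
$1$-periodic, takes values in $[0,\pi]$, and satisfies
\begin{equation}\label{eq:meanh}
\int_0^1h\dd z=\int_1^{1+\eps}X\dd z-\int_0^\eps X\dd z=\pi\eps .
\end{equation}

\begin{definition}[Spacing entropy]
For $X$ and $h$ as above we set
\[
\mH_\eps(X)=-\int_0^1\log\frac{h(z)}{\pi\eps}\dd z,\qquad
\mH_\eps(\sigma)=\mH_\eps(X_\sigma).
\]
If $\sigma$ has a density $\rho$, we write
$\mH(\sigma)=\int_\T\rho\log(\pi\rho)\dd x$ for its entropy.
\end{definition}

The functional $\mH_\eps$ is the continuous form of Vasicek's entropy estimator
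\cite{Vas}. Unlike $\mH$, it can be finite on atomic measures.

\begin{lemma}\label{lem:entropy}
\begin{enumerate}
\item[(i)] We have $\mH_\eps(X)\ge0$.
\item[(ii)] If $X$ is a pseudo-inverse of a measure $\sigma$ with a density,
then $\mH_\eps(X)\le\mH(\sigma)$.
\item[(iii)] If the support of $\mu\in\mM$ has at least $n$ points, there are
a probability measure $\sigma$ and $\Lambda\ge1$ such that $\sigma\le\Lambda\mu$
and $\mH_{1/n}(\sigma)<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (i) follows from \eqref{eq:meanh} and Jensen's inequality. In (ii),
the interval $I=[X(z),X(z+\eps)]$ has mass $\eps$. By convexity of
$\rho\mapsto\rho\log(\pi\rho)$,
\[
\int_z^{z+\eps}\log\big(\pi\rho(X(s))\big)\dd s=\int_I\rho\log(\pi\rho)\dd x
\ge\eps\log\frac{\pi\eps}{h(z)},
\]
and we integrate in $z$. For (iii), choose disjoint closed arcs $I_1,\dots,I_n$
of positive $\mu$-measure and let $\sigma=\frac1n\sum_j\mu|_{I_j}/\mu(I_j)$.
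For almost every $z$, the points $X_\sigma(z)$ and $X_\sigma(z+1/n)$ lie in
consecutive lifted arcs. Hence $h$ is bounded away from zero.
\end{proof}

\section{Existence and uniqueness}\label{sec:existence}

By a \emph{solution} of \eqref{eq:main} we mean a weakly continuous curve in
$\mM$ that satisfies the equation in the sense of distributions. The following
result is standard, cf.\ \cite{CCCF} for constant $p$.

\begin{proposition}\label{prop:wellposed}
For every $\mu_0\in\mM$ there is a unique solution on $[0,\infty)$. It is given
by $\mu_t=(T_t)_\#(m_t\mu_0)$, where
\begin{equation}\label{eq:char}
\partial_tT_t=-\phi_t'(T_t),\qquad \partial_tm_t=-\beta\,\phi_t(T_t)\,m_t,
\qquad T_0=\mathrm{id},\quad m_0=1 .
\end{equation}
Moreover
\begin{equation}\label{eq:dissipation}
\ddt\mF(\mu_t)=-\mD(\mu_t),
\end{equation}
and $\mu_t\in\mM_B$ for all $t$, where $B\ge1$ depends only on $p$, $\nu$ and an
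upper bound for $\mu_0(\T)$.
\end{proposition}

\begin{proof}
Along a solution, $t\mapsto\phi_t$ is continuous with values in $C^2(\T)$. The
linear equation with this potential has a unique measure solution, and it is
given by characteristics. So \eqref{eq:main} is equivalent to \eqref{eq:char}
with
\[
\phi_t=\int K(\cdot,T_t(y))\,m_t(y)\dd\mu_0(y)-\int K(\cdot,y)\dd\nu(y).
\]
This is an ordinary differential equation for
$(T_t-\mathrm{id},m_t)\in C(\T)^2$. Its right-hand side is locally Lipschitz by
the regularity of $K$. Differentiating
$\mF=\frac12\iint K\dd(\mu-\nu)\dd(\mu-\nu)$ gives \eqref{eq:dissipation}.
Since $\int_\T N=1$,
\[
\mu_t(\T)=\nu(\T)+\int_\T r_t\dd x
\le\nu(\T)+\Big(\frac{2\pi\mF(\mu_0)}{\min p}\Big)^{1/2}.
\]
Thus $\phi_t$ stays bounded in $C^2(\T)$, and the solution is global.
\end{proof}

From now on $B$ is the constant of Proposition \ref{prop:wellposed}. Each $T_t$
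is an increasing diffeomorphism and $m_t>0$. In particular, the number of
points in $\supp\mu_t$ does not change. The next lemma expresses that neither
increments nor weights can keep growing exponentially.

\begin{lemma}\label{lem:lagrange}
Let $\sigma$ be a probability measure with $\sigma\le\Lambda\mu_0$ and
$\mH_\eps(\sigma)<\infty$. Set $X_t=T_t\circ X_\sigma$. Then, for all $t>0$,
\begin{align}
\int_0^t\!\!\int_0^1\langle\phi_s''\rangle_{X_s(z),X_s(z+\eps)}\dd z\dd s
&=\mH_\eps(X_t)-\mH_\eps(\sigma)\ge-\mH_\eps(\sigma),\label{eq:spacing}\\
\int_0^t\!\!\int_0^1\phi_s(X_s(z))\dd z\dd s
&\ge-\frac{\log(\Lambda B)}{\beta}.\label{eq:weights}
\end{align}
\end{lemma}

\begin{proof}
The map $X_t$ is a pseudo-inverse of $(T_t)_\#\sigma$. For almost every $z$ its
increment $h_t(z)$ is positive, and \eqref{eq:char} gives
\[
\partial_t\log h_t(z)=-\langle\phi_t''\rangle_{X_t(z),X_t(z+\eps)}.
\]
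Integration and Lemma \ref{lem:entropy}(i) yield \eqref{eq:spacing}. The
left-hand side of \eqref{eq:weights} equals $-\beta^{-1}\int\log m_t\dd\sigma$.
By Jensen's inequality,
\[
\int\log m_t\dd\sigma\le\log\int m_t\dd\sigma
\le\log\big(\Lambda\mu_t(\T)\big)\le\log(\Lambda B).\qedhere
\]
\end{proof}

\section{Steady states and states of small dissipation}\label{sec:steady}

A measure $\mu$ is a \emph{steady state} if $\mD(\mu)=0$, that is, if
$\phi=\phi'=0$ on $\supp\mu$. In this section $\mu\in\mM_B$ is fixed and time
plays no role.

\subsection{The sign of the potential}
Here the target $\nu\in\mM$ is arbitrary. We start with a maximum principle for
the clamped fourth order problem. Sign counting of this kind is classical for
splines with free knots, see e.g.\ \cite{BCSW}.

\begin{lemma}\label{lem:clamped}
Let $I=(a,b)$ with $0<b-a\le\pi$, and let $w\in C^2(\bar I)$ satisfy $w=w'=0$
at $a$ and at $b$. Set $q=Lw/p$, and assume that $Lq=-\lambda$ in $I$ for a
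nonnegative measure $\lambda$. If $\lambda=0$, then $w\equiv0$. Otherwise $w<0$
in $I$, $q(a)<0$ and $q(b)<0$.
\end{lemma}

\begin{proof}
Let $V=\operatorname{span}\{\cos,\sin\}$. Integration by parts shows that $q$ is
orthogonal to $V$ in $L^2(I,p\dd x)$. If $\lambda=0$, then $q\in V$, so $q=0$
and $w=0$.

Assume $\lambda\ne0$, so that $q\not\equiv0$. Let $\bar x$ be the midpoint of
$I$. For a function $f$ on $I$ define $\tilde f(s)=f(x)/\cos(x-\bar x)$, where
$s=\tan(x-\bar x)$. Then
\[
\frac{\mathrm{d}^2\tilde f}{\mathrm{d}s^2}=\cos^3(x-\bar x)\,Lf .
\]
Hence $\tilde q$ is concave, and $\{x\in I:q>0\}$ is an interval $(a_1,b_1)$.
This interval is not empty, since $q$ is orthogonal to $\sin(x-a)$. If $a_1=a$,
then $q(x)\sin(b_1-x)$ is nonnegative on $I$ and not identically zero, which
contradicts orthogonality. Thus $a_1>a$, and in the same way $b_1<b$.

To the left of the zero corresponding to $a_1$, the concave function $\tilde q$
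lies below a line of positive slope through that zero. In the variable $x$ this
says that
\[
q(x)\le\kappa\sin(x-a_1)<0\qquad\text{for }x\in[a,a_1),
\]
with some $\kappa>0$. Consequently $q(a)<0$, and
$w(x)=\int_a^x\sin(x-y)p(y)q(y)\dd y<0$ on $(a,a_1]$. By symmetry, $q(b)<0$ and
$w<0$ on $[b_1,b)$. Between $a_1$ and $b_1$ the function $\tilde w$ is convex,
so it is negative there too.
\end{proof}

\begin{proposition}[One-sided bound]\label{prop:upper}
We have $\phi\le C\mD^{1/3}$ on $\T$.
\end{proposition}

\begin{proof}
We may assume that $\delta:=\max\phi=\phi(x_0)>0$. For $\kappa\in(0,1)$ to be
fixed, let $U=\{\phi^2+\phi'^2>\kappa^2\delta^2\}$. It suffices to prove
$\mu(U)\ge c\delta$, since then
\[
\mD\ge\min\{1,\beta\}\,\kappa^2\delta^2\mu(U)\ge c\delta^3 .
\]
If $U=\T$, the claim follows from $\delta\le\|K\|\,\mu(\T)$. Otherwise let
$I=(a,b)$ be the component of $U$ containing $x_0$. Its length is at most $\pi$.

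We construct the Green function of $I$. Let
$f(x)=\sin(x-x_0)\mathbf 1_{\{x>x_0\}}$. Let $\Pi f$ be its orthogonal
projection onto $V$ in $L^2(I,p\dd x)$, and set
\[
q=f-\Pi f,\qquad \Gamma(x)=\int_a^x\sin(x-y)p(y)q(y)\dd y .
\]
Then $Lq=\delta_{x_0}$ and $L\Gamma=pq$ in $I$, and $\Gamma=\Gamma'=0$ at both
endpoints. Lemma \ref{lem:clamped}, applied to $-\Gamma$, gives $\Gamma\ge0$.
Write $\Pi f=A_1\cos(x-\bar x)+A_2\sin(x-\bar x)$, with $\bar x$ the midpoint of
$I$. Then
\[
c\,|I|^3(A_1^2+A_2^2)\le\int_Ip\,(\Pi f)^2\dd x\le\int_Ip\,f^2\dd x\le C|I|^3 .
\]
It follows that $|q|+|q'|+\Gamma\le C$ on $I$, uniformly in $I$ and $x_0$.
Now \eqref{eq:ode} gives
\[
\int_I\Gamma\dd(\mu-\nu)=\int_Ip\,q\,r\dd x=\int_Iq\,L\phi\dd x
=\delta+\big[q\phi'-q'\phi\big]_a^b .
\]
Since $\nu\ge0$ and $a,b\notin U$, we obtain $\delta\le C\mu(I)+C\kappa\delta$.
We conclude by choosing $\kappa$ small.
\end{proof}

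For a steady state we write $Z=\{\phi=0\}$. If $Z\ne\emptyset$, we call the
components of $\T\setminus Z$ its \emph{gaps}.

\begin{proposition}[Structure of steady states]\label{prop:steady}
Let $\mu$ be a steady state. Then $\phi\le0$, $\supp\mu\subset Z$, and $\phi'=0$
on $Z$. Every gap has positive $\nu$-measure. At the endpoints of a gap we have
$\phi''=pr<0$, so these are isolated points of $Z$.
\end{proposition}

\begin{proof}
Proposition \ref{prop:upper} gives $\phi\le0$, and hence $\phi'=0$ on $Z$. A gap
carries no mass of $\mu$, so $Lr=-\nu$ there. The remaining statements follow
from Lemma \ref{lem:clamped} with $w=\phi$ and $q=r$.
\end{proof}

\subsection{A Harnack inequality}
In the rest of this section $\nu$ is regular. We denote its density by $\nu$ as
well, and set $\alpha=\min\nu>0$. We show that, when the dissipation is small,
the residual can be bounded everywhere in terms of data at a single point. The
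tool is the function
\[
P=\tfrac12\,p\,r^2-r'\phi'-(r+\nu)\phi ,
\]
which has bounded variation. A direct computation using \eqref{eq:ode} gives the
identity of measures
\begin{equation}\label{eq:firstintegral}
P'=\tfrac12\,p'r^2-\nu'\phi-\phi'\mu .
\end{equation}
Thus $P$ is constant for a steady state when $p$ and $\nu$ are constant. We set
\[
Q(x)=r(x)^2+|\phi(x)|+|\phi'(x)|+\mD^{1/3}.
\]

\begin{lemma}\label{lem:local}
There is $\ell\in(0,\pi)$, depending only on $p$ and $\nu$, with the following
property. If $J=[a,b]$ has length at most $\ell$ and $|r|\le\alpha/2$ on $J$,
then for every $x\in J$
\[
\sup_J\big(r^2+|\phi|\big)\le C\big(Q(x)+|\phi'(a)|+|\phi'(b)|\big).
\]
\end{lemma}

\begin{proof}
Let $S=\sup_J(r^2+|\phi|)$ and $e=|\phi'(a)|+|\phi'(b)|+\mD^{1/3}$. Let $P^*$ be
the supremum of the one-sided limits $P(y\pm)$ over $y\in J$.

Let $y$ be a maximum point on $J$ of $|r|$ or of $|\phi|$. We claim that
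$r'(y\pm)\phi'(y)\le Ce$ for at least one choice of sign. If $y$ is an endpoint,
this holds because $r'$ is bounded. If $y$ is an interior maximum of $|\phi|$,
then $\phi'(y)=0$. If $y$ is an interior maximum of $|r|$, then
$r'(y-)r'(y+)\le0$, and one of the two products is nonpositive. This proves the
claim.

On $J$ we have $r+\nu\ge\alpha/2$. By Proposition \ref{prop:upper}, it follows
that $-(r+\nu)\phi\ge\frac\alpha2|\phi|-C\mD^{1/3}$ on $J$. Evaluating $P$ at the
two maximum points, we find
\[
c_0S\le P^*+Ce,\qquad c_0=\tfrac14\min\{\min p,\alpha\}.
\]
On the other hand, $P(x+)\le CQ(x)$ and
$\int_\T|\phi'|\dd\mu\le(B\mD)^{1/2}\le C\mD^{1/3}$. Therefore
\eqref{eq:firstintegral} gives
\[
P^*\le CQ(x)+S\int_J\big(|p'|+|\nu'|\big)\dd y .
\]
It remains to choose $\ell$ so that the last integral is at most $c_0/2$ on all
intervals of length $\ell$.
\end{proof}

\begin{proposition}[Harnack inequality]\label{prop:harnack}
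For every $x\in\T$ we have $\|r\|^2\le CQ(x)$.
\end{proposition}

\begin{proof}
We first treat small residuals. Split $\T$ into a fixed number of equal arcs of
length at most $\ell/2$. For each arc fix a smooth function $\chi\not\equiv0$
supported in its interior, with $0\le\chi\le1$. Since
\[
\int\chi\dd\mu=\int\chi\dd\nu+\int r\,L\chi\dd x,
\]
there is $\eta\in(0,\alpha/2]$ such that, if $\|r\|\le\eta$, every arc has
$\mu$-measure at least $c$. In that case the $j$-th arc contains a point $a_j$
with $|\phi'(a_j)|\le C\mD^{1/2}\le C\mD^{1/3}$. The intervals $[a_j,a_{j+1}]$
cover $\T$ and have length at most $\ell$. We apply Lemma \ref{lem:local} to the
one that contains $x$. We then apply it to each following interval in turn,
using its left endpoint as base point. After a fixed number of steps we obtain
$\|r\|^2\le CQ(x)$.

Now consider the compact set of pairs $(\mu,x)\in\mM_B\times\T$ with
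$\|r\|\ge\eta$. Since $Q$ is continuous and $\|r\|\le C$, it is enough to show
that $Q$ does not vanish on this set. Suppose that it does. Then $\mu$ is a
steady state, and the closed set $Z_0=\{y\in Z:r(y)=0\}$ is not empty.

Let $y\in Z_0$, so that $Q(y)=0$. By Proposition \ref{prop:steady}, $y$ is not
an endpoint of a gap. Hence there are points $a<y<b$ of $Z$ arbitrarily close to
$y$. When they are close enough, Lemma \ref{lem:local} applies and gives
$r=\phi=0$ on $[a,b]$. So $Z_0$ is also open, and $Z_0=\T$. This contradicts
$\|r\|\ge\eta$.
\end{proof}

We can now prove the main estimate. It says that short intervals are stretched
at a rate comparable to $\|r\|$, unless the dissipation or the potential at
their endpoints is appreciable.

\begin{proposition}[Expansion of increments]\label{prop:expansion}
For all $x\le y\le x+\pi$,
\[
\langle\phi''\rangle_{x,y}\le-c\|r\|
+C\Big((y-x)\|r\|^{1/2}+|\phi(x)|^{1/3}+|\phi(y)|^{1/3}+\mD^{1/9}\Big).
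\]
\end{proposition}

\begin{proof}
We first prove the pointwise bound
\begin{equation}\label{eq:pointwise}
r(x)\le-c\|r\|+C\big(|\phi(x)|^{1/3}+\mD^{1/9}\big).
\end{equation}
Let $\theta$ be any number with
$|\phi(x)|^{1/3}+\mD^{1/9}<\theta\le C$. By Proposition \ref{prop:upper} we have
$\phi(x\pm\theta)-\phi(x)\le C\theta^3$. Since $\phi''$ is $C$-Lipschitz,
Taylor's formula gives
\[
\theta|\phi'(x)|+\tfrac12\theta^2\phi''(x)\le C\theta^3 .
\]
Using $pr=\phi''+\phi$ and $|\phi(x)|\le\theta^3$, we deduce
\[
r(x)\le C\theta,\qquad |\phi'(x)|\le C\big(\theta^2+r(x)^2\big).
\]
Hence $Q(x)\le C(r(x)^2+\theta^2)$, and Proposition \ref{prop:harnack} yields
\[
c\|r\|\le|r(x)|+C\theta=-r(x)+2r(x)_++C\theta\le-r(x)+C\theta .
\]
Letting $\theta$ decrease to its infimum proves \eqref{eq:pointwise}.

Set $h=y-x$ and $\Theta=|\phi(x)|^{1/3}+|\phi(y)|^{1/3}+\mD^{1/9}$. Since
$\mu\ge0$, we have $r''=\mu-\nu-r\ge-C$. Together with $\|\phi''\|\le C$, this
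gives, on $[x,y]$,
\[
r\le\max\{r(x),r(y)\}+Ch^2,\qquad |\phi|\le|\phi(x)|+|\phi(y)|+Ch^2 .
\]
Applying \eqref{eq:pointwise} at $x$ and at $y$, we get
\[
\phi''=pr-\phi\le-c\|r\|+C(\Theta+h^2)\qquad\text{on }[x,y].
\]
If $h^2\le\|r\|$, then $h^2\le h\|r\|^{1/2}$ and we are done. If $h^2>\|r\|$,
then \eqref{eq:basic} gives directly
$\phi''\le C\|r\|\le-c\|r\|+(C+c)h\|r\|^{1/2}$.
\end{proof}

\section{Asymptotic behaviour}\label{sec:asymptotics}

We begin with a bound that holds for every target. Let $\sigma$, $\Lambda\ge1$
and $X_t$ be as in Lemma \ref{lem:lagrange}. By \eqref{eq:dissipation} we have
$\int_0^\infty\mD(\mu_s)\dd s\le\mF(\mu_0)\le C$. We write
$|\phi|=-\phi+2\phi_+$ and use \eqref{eq:weights}, Proposition \ref{prop:upper}
and H\"older's inequality. This gives
\begin{equation}\label{eq:average}
\int_0^t\!\!\int_0^1|\phi_s(X_s(z))|\dd z\dd s
\le\frac{\log(\Lambda B)}\beta+C\int_0^t\mD(\mu_s)^{1/3}\dd s
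\le C\big(1+\log\Lambda+t^{2/3}\big).
\end{equation}

\subsection{Regular targets}
A single estimate covers finite and infinite width.

\begin{theorem}\label{thm:regular}
Let $\nu$ be regular and let $\mu_0\in\mM$. There is a constant $C$, depending
only on $p,\nu,\beta$ and an upper bound for $\mu_0(\T)$, with the following
property. For every $\eps\in(0,1]$, every $\Lambda\ge1$, every probability
measure $\sigma\le\Lambda\mu_0$ and every $t>0$,
\begin{equation}\label{eq:rate}
\mF(\mu_t)\le C\left[\eps^4
+\Big(\frac{1+\log\Lambda+\mH_\eps(\sigma)}{t}\Big)^{2/9}\right].
\end{equation}
\end{theorem}

\begin{proof}
Set $A=1+\log\Lambda+\mH_\eps(\sigma)$. Since $\mF\le C$, we may assume that
$A<\infty$ and $t\ge A$. Apply Proposition \ref{prop:expansion} to $\mu_s$ with
$x=X_s(z)$ and $y=X_s(z+\eps)$, and integrate over $z\in(0,1)$. By
\eqref{eq:meanh} and Young's inequality, the term containing $y-x$ contributes
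at most
\[
C\pi\eps\|r_s\|^{1/2}\le\tfrac c2\|r_s\|+C\eps^2 .
\]
Since $\phi_s\circ X_s$ is $1$-periodic, we obtain
\[
\int_0^1\langle\phi_s''\rangle_{X_s(z),X_s(z+\eps)}\dd z
\le-\tfrac c2\|r_s\|+C\eps^2
+C\Big(\int_0^1|\phi_s(X_s)|\dd z\Big)^{1/3}+C\mD(\mu_s)^{1/9}.
\]
For $s\le t$ we have $\|r_s\|\ge c\,\mF(\mu_s)^{1/2}\ge c\,\mF(\mu_t)^{1/2}$.
We average over $s\in(0,t)$ and use \eqref{eq:spacing}, \eqref{eq:average} and
Jensen's inequality. The result is
\[
c\,\mF(\mu_t)^{1/2}\le\frac At+C\eps^2
+C\Big(\frac{A+t^{2/3}}t\Big)^{1/3}+Ct^{-1/9}.
\]
As $1\le A\le t$, the right-hand side is at most $C\eps^2+C(A/t)^{1/9}$.
\end{proof}

\begin{corollary}\label{cor:regular}
Let $\nu$ be regular, and let $c,C$ depend on the same quantities as in Theorem
\ref{thm:regular}.
\begin{enumerate}
\item[(i)] If $\supp\mu_0$ consists of $n\ge1$ points, then
$cn^{-4}\le\lim_{t\to\infty}\mF(\mu_t)\le Cn^{-4}$. The lower bound holds for
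the loss of every measure with at most $n$ points in its support.
\item[(ii)] We have $\mu_t\rightharpoonup\nu$ if and only if $\supp\mu_0$ is
infinite.
\item[(iii)] If $\mu_0$ is not singular, then $\mF(\mu_t)=O(t^{-2/9})$.
\item[(iv)] If $\mu_0=\frac1n\sum_i\delta_{x_i}$ with $x_1,\dots,x_n$
independent and uniformly distributed, then
$\mathbb E\,\mF(\mu_t)\le C(n^{-4}+t^{-2/9})$ for all $n\ge1$ and $t>0$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $\supp\mu_0$ has at least $n$ points, take $\eps=1/n$ and $\sigma$ from Lemma
\ref{lem:entropy}(iii). Then \eqref{eq:rate} gives $\lim_t\mF(\mu_t)\le Cn^{-4}$.

For the lower bound, let $\mu$ be supported on at most $n$ points, and split
$\T$ into $2n$ equal open arcs. At least $n$ of them carry no mass of $\mu$. On
such an arc $I$, take a rescaled bump function $\chi\ge0$ with
$\int\chi\dd x\ge c/n$ and $\|L\chi\|_{L^2}\le Cn^{3/2}$. Then
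\[
\frac{c\alpha}n\le\int\chi\dd\nu=-\int r\,L\chi\dd x\le Cn^{3/2}\|r\|_{L^2(I)} .
\]
Squaring and summing over the arcs gives $\mF(\mu)\ge cn^{-4}$. The flow
preserves the cardinality of the support, so (i) and (ii) follow.

In (iii), there is a set $E$ of positive Lebesgue measure on which the density
of the absolutely continuous part of $\mu_0$ is bounded below by a positive
number. We take $\sigma=\mathbf 1_E\dd x/|E|$. By Lemma \ref{lem:entropy}(ii),
$\mH_\eps(\sigma)\le\log(\pi/|E|)$ for every $\eps$. We then let $\eps\to0$ in
\eqref{eq:rate}.

In (iv), take $\sigma=\mu_0$, $\Lambda=1$ and $\eps=1/n$. Then
$\mH_\eps(\sigma)=-\frac1n\sum_i\log(nh_i/\pi)$, where $h_i$ is the distance from
$x_i$ to the next point. This is zero for $n=1$. For $n\ge2$, the variable
$h_i/\pi$ has the law $\mathrm{Beta}(1,n-1)$, so that
\[
\mathbb E\,\mH_\eps(\sigma)=\sum_{j=1}^{n-1}\frac1j-\log n\le1 .
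\]
We conclude by \eqref{eq:rate} and Jensen's inequality.
\end{proof}

\begin{remark}
Every $f\in W^{3,1}(\T)$ is covered up to an additive constant, as in
\cite[Corollary 1.10]{CCCF}. Indeed $f+S=N\star\nu$ with $\nu=Lf+S$, and this
target is regular when $S$ is large.
\end{remark}

\subsection{Atomic targets}
We turn to targets that are themselves finite networks. Here Proposition
\ref{prop:harnack} is replaced by a counting argument.

\begin{theorem}\label{thm:atomic}
Assume that $\supp\nu$ consists of $k\ge1$ points and that $\supp\mu_0$ has at
least $k+1$ points. Then $\mF(\mu_t)\to0$ and $\mu_t\rightharpoonup\nu$.
\end{theorem}

\begin{proof}
Let $\mu\ne\nu$ be a steady state with $Z\ne\emptyset$. Then $Z\ne\T$, by
\eqref{eq:ode}. By Proposition \ref{prop:steady} there are at most $k$ gaps, so
$Z$ is a finite union of closed arcs. The endpoints of these arcs are isolated
in $Z$, so the arcs are points. Therefore
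\begin{equation}\label{eq:count}
Z\text{ has at most $k$ points, and }\phi'=0,\ \phi''<0\text{ on }Z .
\end{equation}

Suppose that $F_\infty=\lim_t\mF(\mu_t)>0$, and set $n=k+1$. Consider the set of
all $(\mu,y_0,\dots,y_n)$ such that
\[
\mu\in\mM_B,\qquad\mF(\mu)\ge F_\infty,\qquad y_0\le y_1\le\dots\le y_n=y_0+\pi .
\]
It is compact modulo simultaneous translation of the $y_i$ by $\pi$. On it we
define the continuous functions
\[
\Psi=\sum_{i=0}^{n-1}\langle\phi''\rangle_{y_i,y_{i+1}},\qquad
R=\mD(\mu)+\sum_{i=0}^{n-1}|\phi(y_i)| .
\]
Where $R=0$, the measure $\mu$ is a steady state and all the $y_i$ lie in $Z$.
By \eqref{eq:count}, the $i$-th term of $\Psi$ is zero if $y_i<y_{i+1}$ and
negative if $y_i=y_{i+1}$. The second case occurs at least once, because $n>k$.
Thus $\Psi<0$ on $\{R=0\}$. By compactness there are $c_1,C_1>0$, depending also
on $F_\infty$, such that $\Psi\le-c_1+C_1R$ on the whole set.

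Take $\eps=1/n$, and let $\sigma$ and $\Lambda$ be given by Lemma
\ref{lem:entropy}(iii). We apply the last inequality with $\mu=\mu_s$ and
$y_i=X_s(z+i/n)$, and integrate over $z\in(0,1)$ and $s\in(0,t)$. By
periodicity in $z$, \eqref{eq:spacing} and \eqref{eq:average},
\[
-n\,\mH_\eps(\sigma)\le-c_1t+C_1\mF(\mu_0)+C_1nC\big(1+\log\Lambda+t^{2/3}\big).
\]
This is false for large $t$.
\end{proof}

\begin{remark}
The number $k+1$ cannot be lowered in general. Take $p\equiv1$,
$\nu=\sum_{j=1}^k\delta_{j\pi/k}$ and $\mu=m\sum_{j=1}^k\delta_{(j+1/2)\pi/k}$.
By symmetry, $\phi'$ vanishes at the atoms of $\mu$, and $\phi$ takes the same
value at all of them. This value is affine and increasing in $m$, and it is
negative at $m=0$. So for one $m>0$ we obtain a steady state with $k$ atoms and
positive loss.
\end{remark}

\section{Link with the Wasserstein flow of the
\texorpdfstring{$\dot H^{-2}$}{H-2} distance}\label{sec:wasserstein}

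Finally we consider the related model in which the weights are frozen. For
probability measures $\mu$ and $\nu$ on $\T$, it reads
\begin{equation}\label{eq:wflow}
\partial_t\mu=\partial_x(\mu\,\phi'),\qquad \phi''''=\mu-\nu .
\end{equation}
This is the Wasserstein gradient flow of
$\mE(\mu)=\frac12\int_\T\phi''^2\dd x=\frac12\|\mu-\nu\|_{\dot H^{-2}}^2$. Up to
scaling, it is the case $d=1$, $s=2$ of \cite{CCCF}. The function $\phi'''$ has
mean zero and oscillation at most $1$. Hence
\[
\|\phi'''\|\le1,\qquad\|\phi''\|\le\pi/2,\qquad\mE\le\pi^3/8 .
\]
As in Proposition \ref{prop:wellposed}, there is a unique solution
$\mu_t=(T_t)_\#\mu_0$, where $T_t$ is the flow of $-\phi_t'$. It satisfies
$\ddt\mE(\mu_t)=-\mD(\mu_t)$, where now $\mD=\int\phi'^2\dd\mu$.

Without the reaction term, the potential need not vanish on the support of a
steady state, so Section \ref{sec:steady} does not apply. We compare the two
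entropies $\mH$ and $\mH_\eps$ instead. The identity \eqref{eq:trapezoid} below
is the infinitesimal form of the cross-ratio distortion used in one-dimensional
dynamics, cf.\ \cite{dMvS}.

\begin{theorem}\label{thm:wasserstein}
Let $\nu\ge\alpha\dd x$ with $\alpha>0$, and let $\mu_0$ have finite entropy.
Then the solution of \eqref{eq:wflow} satisfies, with an absolute constant $C$,
\[
\mE(\mu_t)\le C\,\frac{1+\mH(\mu_0)}{\alpha\sqrt t}\qquad\text{for all }t\ge1 .
\]
\end{theorem}

\begin{proof}
Fix $t\ge1$ and set $\eps=t^{-1/2}$. Let $X_s=T_s\circ X_{\mu_0}$, which is a
pseudo-inverse of $\mu_s$, and let $h_s$ be its increment. Since
$\partial_s\log T_s'=-\phi_s''(T_s)$, the measure $\mu_s$ has a density and
\[
\frac{\mathrm{d}}{\mathrm{d}s}\mH(\mu_s)=\int_0^1\phi_s''(X_s(z))\dd z .
\]
The derivative of $\mH_\eps(X_s)$ is given by the identity in
\eqref{eq:spacing}, whose proof is unchanged. For $x<y$, two integrations by
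parts give
\begin{equation}\label{eq:trapezoid}
\phi''(x)+\phi''(y)-2\langle\phi''\rangle_{x,y}
=\int_x^y\frac{(\zeta-x)(y-\zeta)}{y-x}\dd(\mu-\nu)(\zeta).
\end{equation}
Take $x=X_s(z)$ and $y=X_s(z+\eps)$. Then $\mu_s([x,y])=\eps$, so the right-hand
side is at most $\frac14\eps h_s-\frac16\alpha h_s^2$. Integrating in $z$ and
using \eqref{eq:meanh}, we obtain
\[
2\frac{\mathrm{d}}{\mathrm{d}s}\big(\mH(\mu_s)-\mH_\eps(X_s)\big)
\le\frac{\pi\eps^2}4-\frac{\alpha\eps^2}6J(s),\qquad
J(s)=\int_0^1\Big(\frac{h_s}\eps\Big)^2\dd z .
\]
By Lemma \ref{lem:entropy}, $0\le\mH(\mu_s)-\mH_\eps(X_s)\le\mH(\mu_s)$.
Integration over $(0,t)$ therefore yields
\begin{equation}\label{eq:J}
\frac1t\int_0^tJ(s)\dd s\le A:=\frac6\alpha\Big(\frac\pi4+2\mH(\mu_0)\Big).
\end{equation}

It remains to bound the energy in terms of $J$ and the dissipation. We have
$2\mE=-\int\phi'\phi'''\dd x\le\int|\phi'|\dd x$. Almost every point of $\T$
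lies in the arc $[X_s(z),X_s(z+\eps)]$ for a set of $z\in(0,1)$ of measure
$\eps$. Using $\|\phi_s''\|\le\pi/2$, we find
\begin{align*}
2\mE(\mu_s)&\le\frac1\eps\int_0^1\!\!\int_{X_s(z)}^{X_s(z+\eps)}
|\phi_s'|\dd x\dd z
\le\frac1\eps\int_0^1\Big(h_s|\phi_s'(X_s)|+\frac\pi4h_s^2\Big)\dd z\\
&\le\big(J(s)\,\mD(\mu_s)\big)^{1/2}+\frac\pi4\,\eps J(s).
\end{align*}
We average over $s\in(0,t)$. By the monotonicity of $\mE$, the Cauchy--Schwarz
inequality and \eqref{eq:J},
\[
2\mE(\mu_t)\le\Big(\frac{A\,\mE(\mu_0)}t\Big)^{1/2}+\frac{\pi A}{4\sqrt t}.
\]
Since $\alpha\le1/\pi$, we have $A\ge1$, and the claim follows.
\end{proof}

\begin{remark}[Open problems]
For \eqref{eq:main} we have not treated targets that are neither regular nor
finitely supported. For these, the gaps of a steady state might accumulate, and
our proof of Proposition \ref{prop:harnack} does not apply. Signed targets,
outer weights of both signs, and spheres of higher dimension are also not
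covered. We do not expect the exponents $2/9$ and $1/2$ to be sharp.
\end{remark}

\end{document}
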